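\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainresult}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\overline M}
\newcommand{\N}{\overline N}
\newcommand{\Y}{\widetilde Y}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hk}{\hat\kappa}
\newcommand{\hd}{\hat\delta}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Asm}{A_{\mathrm{sm}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}
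\title{The final log canonical model for curves of any bidegree on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $3\le a\le b$, we prove that the GIT quotient of $(a,b)$ curves on $\PP^1\times\PP^1$ is the last non-trivial Hassett--Keel model of the locus of such curves in $\M_g$. We find the exact interval on which this model occurs for all $(d,d)$ curves, for trigonal curves of every even genus, and whenever $b$ is large compared with $a$. For $a=b=3$ this is Fedorchuk's interval $8/17<\alpha\le 29/60$.
\end{abstract}
\maketitle

\section{Introduction}
This note has two purposes. The first is to show that Fedorchuk's description of the last step of the Hassett--Keel program for $\M_4$ is the lowest case of a theorem about curves of arbitrary bidegree on a quadric. The second is to compute where this last step begins.

Fedorchuk \cite{Fed} identified the GIT quotient of $(3,3)$ curves on $Q=\PP^1\times\PP^1$ with $\M_4(\alpha)$ for $8/17<\alpha\le 29/60$, and showed that the Petri divisor is contracted to the triple conic. The earlier steps in genus four are now known. Casalaina-Martin, Jensen, and Laza \cite{CMJL} treated $\alpha\le 5/9$, and Ascher, DeVleming, Liu, and Wang \cite{ADLW} completed the program; see also \cite{ADLLZ}. In higher genus, the GIT quotient of $(d,d)$ curves is known to be a K-moduli space of pairs with small coefficient \cite{ADL}. For trigonal curves, Deopurkar and Patel \cite{DP} determined the slope at which the Hassett--Keel divisor stops being effective.

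Fix $3\le a\le b$ and put $g=(a-1)(b-1)$. Let $V$ be the linear system of curves $F(x,y)=0$ on $Q$, where $F$ has degree $b$ in $x$ and degree $a$ in $y$. Let $G=\SL(2)\times\SL(2)$, extended by the exchange of the factors if $a=b$, and let $M=V^{\mathrm{ss}}/\!/G$. Denote by $\N$ the normalization of the closure in $\M_g$ of the locus of smooth members of $V$. Thus $\N=\M_4$ for $a=b=3$, and $\N$ is the normalized trigonal locus of genus $2b-2$ for $a=3$. For rational $s$ set
\[
\N(s)=\Proj\bigoplus_m H^0\bigl(\N,m(s\lambda-\delta)\bigr),
\]
where $m$ is sufficiently divisible. The class $s\lambda-\delta$ is a positive multiple of the restriction of $K_{\overline{\mathcal M}_g}+\alpha\delta$ when $s=13/(2-\alpha)$, and it is in this sense that we speak of log canonical models. We prove:

\begin{mainresult}
Let $3\le a\le b$, and put
\[
s_0=6+\frac{2(a+b-1)}{(a-1)(b-1)},\qquad s_*=6+\frac{6(2a+b-3)}{(a-1)(a+3b-5)}.
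\]
The natural map $f\colon\N\dra M$ is a birational contraction. The model $\N(s)$ is empty for $s<s_0$ and is a point for $s=s_0$. There is a number $s_1>s_0$ such that the natural map $M\dra\N(s)$ is an isomorphism if and only if $s_0<s\le s_1$. Moreover:
\begin{enumerate}
\item If $a=b=d$, then $s_1=s_*=\dfrac{12(2d-1)}{4d-5}$. The sections of a quadric cone by surfaces of degree $d$ form a divisor $P\subset\N$, and $f$ contracts $P$ to the point parameterizing $d$-fold conics.
\item If $a=3$, then $s_1=s_*=7+\dfrac{22}{3g+2}$ for $g\ne6$, and $s_1=\dfrac{138}{17}$ for $g=6$.
\item If $b\ne a+1$, then $s_1\le s_*$. For each $a$, equality holds for all sufficiently large $b$.
\end{enumerate}
\end{mainresult}

For $a=b=3$ the interval is $17/2<s\le60/7$, that is, $8/17<\alpha\le29/60$. The proof in \cite{Fed} classifies the semistable curves and uses one test family for each of the three exceptional divisors. We use no such classification. Instead, Proposition \ref{P:formula} expresses the effect of stable reduction on $s\lambda-\delta$ as a sum over the edges of a tree, plus terms coming from the Hodge bundle and from multiple components. These are estimated in Propositions \ref{P:edge} and \ref{P:hodge} and Theorem \ref{T:small}. Sharpness comes from Proposition \ref{P:conic}, and the pieces are assembled in Section \ref{S:proof}.

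The lower endpoint gives a slope inequality:

\begin{theorem}\label{T:slope}
Every complete one-parameter family of stable curves whose general fiber is a smooth $(a,b)$ curve satisfies $\delta\le s_0\lambda$. Equality holds for a general pencil in $V$.
\end{theorem}

\begin{remark}
For $a=3$, Theorem \ref{T:slope} is the known bound $7+6/g$ \cite{SF,BS,FJ,DP}. Enokizono \cite{Eno} has studied its analogue for plane curves. Our use of admissible covers, and of an estimate of Bogomolov type for the Tschirnhausen bundle, follows \cite{CH,SF,DP}. The defects defined below are the analogues for arbitrary degenerations of the characters of \cite{AFS}. Recording valuations of differences of roots is also the idea behind cluster pictures \cite{DDMM}.
\end{remark}

\subsection{Preliminaries}
The ground field is $\CC$.

\subsubsection{The linear system}
By the Hilbert--Mumford criterion \cite[Chapter 2]{GIT}, a curve is semistable if and only if the following holds in affine coordinates centered at any point of $Q$: for all weights $\alpha_1,\alpha_2\ge0$ of $x,y$,
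\begin{equation}\label{E:HM}
\text{the weighted order of $F$ is at most }(b\alpha_1+a\alpha_2)/2 .
\end{equation}
Let $V^\circ\subset V$ be the locus of irreducible curves with at worst nodes. Its complement has codimension at least two. Its points are stable, since their weighted orders are at most $\alpha_1+\alpha_2$.

Let $L_1,L_2,h$ be the hyperplane classes of $\PP^1_x,\PP^1_y,V$. The universal curve has class $bL_1+aL_2+h$, and its relative dualizing class is $\omega=(b-2)L_1+(a-2)L_2+h$. Hence on $V$
\begin{equation}\label{E:classes}
\lambda=gh,\qquad \kappa=(6ab-8a-8b+8)h,\qquad \delta:=12\lambda-\kappa=gs_0h .
\end{equation}
By Mumford's relation on $V^\circ$, the canonical section of $\delta$ is the irreducible form $\Disc$. The differentials $dx$ and $dy$ are sections of $\omega+2L_1$ and $\omega+2L_2$ with no common zero on a smooth fiber. Their resultant is a section of the Deligne pairing \cite{Del} of these bundles, which also has degree $gs_0$. So the resultant is a constant multiple of $\Disc$.

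\subsubsection{Degenerations and their defects}
A \emph{degeneration} is a flat family $\C=\{F=0\}\subset Q\times\Spec\CC[[t]]$ whose generic fiber is smooth and is simply branched over both factors. It is \emph{semistable} if its special fiber $C_0$ is GIT semistable. A \emph{model} of $\C$ is a degeneration obtained from it by a change of coordinates over $\CC((t))$. We write $v$ for the $t$-adic valuation. We make finite base changes freely, since all our inequalities are homogeneous under them. In particular, every degeneration has a semistable model and a Deligne--Mumford stable reduction.

The family $\C$ and its stable reduction define two lattices in the generic fiber of $\lambda$. Define the \emph{defect} $\hl$ by $\lambda_{\mathrm{st}}=t^{\hl}\lambda_{\C}$, and define $\hk$ and $\hd=12\hl-\hk$ in the same way. Thus $\hd$ is $v(\Disc F)$ minus the total thickness of the nodes of the stable reduction. Here a node $z_1z_2=t^\ell$ has thickness $\ell$.

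\subsubsection{The tree of a degeneration}
Let $X^0=\PP^1_x\times\Spec\CC[[t]]$. Choose a modification $X\to X^0$ with reduced nodal special fiber, on which the $2b(a-1)$ branch points become disjoint sections of the smooth locus. We also require that the normalization $Y$ of $X$ in the function field of $\C$ dominate $\C$. Let $\Y$ be the normalization of $X$ in the Galois closure. It has Galois group $S_a$ and $a$ maps $\pi_i\colon\Y\to Y$, called the \emph{sheets}. After a base change, $Y$ and $\Y$ are admissible covers of $X$ \cite{HM}. This means that their special fibers are reduced and nodal, and that a node of local degree $m$ over a node of thickness $\ell$ has thickness $\ell/m$. We have $\omega_Y=\omega_X+R$, where $R$ is the union of the ramification sections.

The dual graph of $X_0$ is a tree, rooted at the component $o$ coming from $X^0$. For an edge $e$, let $\ell_e$ be its thickness and let $X_e$ be the part of $X_0$ beyond $e$. Put $\int\psi=\sum_e\ell_e\psi(e)$. We regard a vertical divisor $\Phi$ as a function on the vertices of a dual graph. Its \emph{slope} $\Phi'$ along $e$, or along an edge over $e$, is its outward increment divided by $\ell_e$. For a line bundle $L$ on $X$,
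\begin{equation}\label{E:tree}
\Phi\cdot L=\Phi(o)\deg L+\int\Phi'\deg(L|_{X_e}),\qquad \Phi\cdot X_e=-\Phi'.
\end{equation}
We divide all intersection numbers on $\Y$ by $a!$. For vertical $\Phi,\Xi$ on $\Y$, the number $-\Phi\cdot\Xi$ is then the integral of the average of $\Phi'\Xi'$ over the edges above $e$. Our integrands will be symmetric in the sheets, so they can be evaluated on any one such edge. For divisors on $Y$ we write $\Phi_i=\pi_i^*\Phi$, so that $\Phi\cdot\Xi=\sum_i\Phi_i\cdot\Xi_i$.

A node of $Y_0$ is \emph{inessential} if it cuts off a tail of arithmetic genus zero, and \emph{essential} otherwise. To each edge $e$ we attach the following numbers:
\begin{itemize}
\item $\beta$, the number of branch points on $X_e$;
\item $p$, the degree of $L_2$ on the preimage of $X_e$ in $Y$;
\item $\sigma$ and $\sigma_0$, the sums of $1/m$ over the essential and the inessential nodes of $Y_0$ above $e$.
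\end{itemize}
The total thickness of the stable reduction is $\int\sigma$. Also $\omega_Y=\omega_{\mathrm{st}}+T$, where the vertical divisor $T$ is constant across essential nodes and increases by the thickness across an inessential node, in the direction of the tail. Hence $T^2=-\int\sigma_0$.

\section{Degenerations of $(a,b)$ curves on $\PP^1\times\PP^1$}

\subsection{A formula for the defects}
Define vertical divisors by $\omega_{\C}=\omega_Y+Z$ on $Y$ and $\omega_X=\omega_{X^0}+W$ on $X$. Then $W(o)=0$ and $W'=1$. Set
\[
A=Z\cdot L_1,\qquad B=Z\cdot L_2,\qquad D=-Z^2-\int\sigma_0 .
\]
By the projection formula, $A$ and $B$ do not depend on the choice of the nodal model $Y$ dominating $\C$.

Let $y_i\colon\Y\to\PP^1_y$ be the map given by the $i$th sheet, and let $H_i=\pi_i^*L_2$. The homogeneous difference $y_i\wedge y_j$ is a section of $H_i+H_j$. Write its divisor as
\begin{equation}\label{E:U}
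R_{ij}+U_{ij}\sim H_i+H_j,
\end{equation}
with $R_{ij}$ horizontal and $U_{ij}\ge0$ vertical. The generic fiber is embedded in $Q$, so $R_{ij}$ is the reduced horizontal fixed locus of the transposition $(ij)$. Thus $\sum_jR_{ij}=R_i$. Put $u_{ij}=U_{ij}'$ and $u_i=\sum_{j\ne i}u_{ij}$.

We give symmetric arrays $(u_{ij})_{i\ne j}$ the norm $\|u\|^2=\sum_{i\neq j}u_{ij}^2$, summed over ordered pairs. Let $u^\perp$ be the component of $u$ orthogonal to all arrays of the form $(f_i+f_j)$. Then
\begin{equation}\label{E:S}
S:=\|u^\perp\|^2=\|u\|^2-\frac{2}{a-2}\sum_iu_i^2+\frac{(\sum_iu_i)^2}{(a-1)(a-2)}.
\end{equation}
Finally, define on each edge
\[
\Psi=(a-2)S+(a+2)\beta-a^2-\frac{\beta^2}{a-1}-(a-2)\sigma+a\sigma_0 .
\]

\begin{prop}\label{P:formula}
We have $A=\sum_{i\ne j}U_{ij}(o)$, $D\ge0$, and
\begin{align}
\hk&=2(b-2)A+2(a-2)B+D,\label{E:kappa}\\
\hd-\hk&=2A+4B+\frac{2D}{a-2}+\frac1{a-2}\int\Psi.\label{E:delta}
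\end{align}
Consequently, with $c_s=12a-2(a-1)s$,
\begin{equation}\label{E:master}
2(a-1)(\hd-s\hl)=c_s\hl-2(2b-a-2)A+\int\Psi .
\end{equation}
\end{prop}

\begin{proof}
From $\omega_{\C}=\omega_Y+Z$ and $\omega_Y=\omega_{\mathrm{st}}+T$ we get $\hk=2Z\cdot\omega_{\C}-Z^2+T^2$, which is \eqref{E:kappa}. Since $\omega_\C$ is nef, $Z$ has degree at least $1$ on every rational tail. So each inessential node contributes at least its thickness to $-Z^2$, and $D\ge0$.

On $\Y$ the form $F$ is $\prod_j(y\wedge y_j)$ times a section of $bL_1-\sum_jH_j$. The divisor $K$ of this section is vertical and $S_a$-invariant. We have $K(o)=0$, and $K'=p$ by \eqref{E:tree}. The section $dx$ of $\omega_\C+2L_1$ has divisor $Z+W+R$ on $Y$. It is also the partial derivative $F_y$. Comparing vertical parts gives
\begin{equation}\label{E:Z}
Z_i+W=K+\sum_{j\ne i}U_{ij},\qquad\text{so}\qquad Z_i'=u_i+p-1 .
\end{equation}
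Evaluating at $o$ gives the formula for $A$. Summing \eqref{E:U} over all pairs and taking degrees over $X_e$ gives
\begin{equation}\label{E:trace}
\textstyle\sum_iu_i=\beta-2(a-1)p .
\end{equation}

We now compute $v(\Disc F)=\dv(dx)\cdot\dv(dy)$ on $Y$. Near a section in $R_{ij}$ the map $\pi_i$ is \'etale, and there is a local coordinate $z$ on which $(ij)$ acts by $z\mapsto-z$. By \eqref{E:U}, $y_i(z)-y_i(-z)$ is a unit times $t^{U_{ij}}z$. So $dy_i/dz$ has valuation $U_{ij}$ at $z=0$. Using \eqref{E:U} and \eqref{E:Z}, we obtain
\[
R\cdot\dv(dy)=R\cdot Z+\sum_{i\ne j}R_{ij}\cdot U_{ij}=R\cdot Z+2L_2\cdot(Z+W-K)+\int\|u\|^2 .
\]
Add $(Z+W)\cdot(\omega_\C+2L_2)$ and substitute $R\sim\omega_\C+2L_1-Z-W$. The result is
\[
v(\Disc F)=2Z\cdot\omega_\C-Z^2+2A+4B+W\cdot\omega_Y+(4W-2K)\cdot L_2+\int\|u\|^2 .
\]
The degree of $\omega_Y$ over $X_e$ is $\beta-a$. Hence \eqref{E:tree} and \eqref{E:Z} give
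\begin{align*}
\hd-\hk&=2A+4B+\int\bigl(\beta-a+4p-2p^2+\|u\|^2-\sigma+\sigma_0\bigr),\\
D&=\int\Bigl(\sum_i(u_i+p-1)^2-\sigma_0\Bigr).
\end{align*}
Multiply the first integrand by $a-2$, subtract twice the second, and use \eqref{E:S} and \eqref{E:trace}. All terms containing $p$ cancel and $\Psi$ remains. This proves \eqref{E:delta}. Eliminating $2(a-2)B+D$ between \eqref{E:kappa} and \eqref{E:delta} gives \eqref{E:master}.
\end{proof}

\subsection{Edge analysis}
Fix an edge $e$. A \emph{piece} is a connected component $\Sigma$ of the preimage of $X_e$ in $Y$. Suppose $\Sigma$ has degree $n$ over $X_e$, arithmetic genus $\gamma$, and $\nu$ nodes above $e$. Then the number of ramification points on $\Sigma$ is
\[
\beta_\Sigma=n+2\gamma-2+\nu .
\]
We call $\Sigma$ a \emph{disc} if $(\gamma,\nu)=(0,1)$, and an \emph{annulus} if $(\gamma,\nu)=(0,2)$.

Choose an edge of $\Y$ above $e$. Let $\widetilde\Sigma$ be the adjacent connected component of the preimage of $X_e$, and let $G_e\subset S_a$ be its stabilizer. The pieces correspond to the orbits of $G_e$ on the sheets. Define $w_{ij}=\beta_\Sigma/(n(n-1))$ if $i,j$ belong to the same piece $\Sigma$, and $w_{ij}=0$ otherwise.

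\begin{prop}\label{P:edge}
\begin{enumerate}
\item[]
\item On every edge, $\Psi\ge(a-2)S+\bigl(\beta-2(a-1)\bigr)\bigl(a-\frac{\beta}{a-1}\bigr)$.
\item If $\beta\le2(a-1)$, then $\Psi\ge0$. If moreover $\Psi=0$, then either $S=0$, or $u^\perp=w^\perp$ and every piece is a disc or an annulus with essential nodes.
\end{enumerate}
In particular, $\Psi\ge0$ whenever $\beta\le a(a-1)$.
\end{prop}

\begin{proof}
Part (1) follows from $\sigma\le a$ and $\sigma_0\ge0$.

For (2), put $f_i=\deg(H_i|_{\widetilde\Sigma})/|G_e|$. This depends only on the piece containing $i$. Sum \eqref{E:U} over $i\in\Sigma$, $j\in\Sigma'$, $i\neq j$, and take degrees on $\widetilde\Sigma$. Since $R_{ij}$ meets $\widetilde\Sigma$ only if $(ij)\in G_e$, the average of $u_{ij}+f_i+f_j$ over this block is $w_{ij}$. Block averaging is averaging over a subgroup of $S_a$, so it is an orthogonal projection commuting with $\perp$. Therefore
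\begin{equation}\label{E:block}
S=\|w^\perp\|^2+\|u^\perp-w^\perp\|^2 .
\end{equation}
Applying \eqref{E:S} to $w$, we get $\Psi=(a-2)\|u^\perp-w^\perp\|^2+\sum_\Sigma\psi_\Sigma$, where
\[
\psi_\Sigma=\frac{(a-2n)\beta_\Sigma^2}{n(n-1)}+(a+2)\beta_\Sigma-an-(a-2)\sigma_\Sigma+a\sigma_{0,\Sigma}.
\]
Here $\sigma_\Sigma$ and $\sigma_{0,\Sigma}$ are the contributions of $\Sigma$ to $\sigma$ and $\sigma_0$, and the first term is omitted if $n=1$.

For a disc, $\beta_\Sigma=n-1$, $\sigma_\Sigma=0$ and $\sigma_{0,\Sigma}=1/n$, so $\psi_\Sigma=0$. For any other piece, $n\ge2$ and $\beta_\Sigma=n+j$ with $j\ge0$.

Suppose $j\le n-2$, and put $q=n-1-j\ge1$. The $\nu\le j+2$ local degrees sum to $n$, so $\sigma_\Sigma\le j+1+1/q$. Substituting this bound gives
\[
\psi_\Sigma\ \ge\ (a-n)\Bigl(\frac{(2j+1)n+j^2}{n(n-1)}-\frac1q\Bigr)+\frac{j(q-1)(n+q-2)}{q(n-1)}+a\sigma_{0,\Sigma}.
\]
Since $(j+1)q\ge n-1$, the expression in large parentheses is non-negative, and it is positive if $j>0$. Thus $\psi_\Sigma\ge0$. Equality forces $\sigma_{0,\Sigma}=0$, and either $j=0$ or $n=a$. In the first case $\Sigma$ is an annulus. In the second case $w^\perp=0$.

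Suppose finally that $2(n-1)<\beta_\Sigma\le2(a-1)$, so that $n<a$. Replacing $\sigma_\Sigma$ by $n$ and $\sigma_{0,\Sigma}$ by $0$ bounds $\psi_\Sigma$ below by a polynomial in $\beta_\Sigma$. This polynomial is non-negative at $2(n-1)$ by the previous case. If $a\ge2n$, it is strictly increasing. If $a<2n$, it is concave, and its value at $2(a-1)$ is
\[
2(a-1)(a-n)\Bigl(1+\frac{2(a-n-1)}{n(n-1)}\Bigr)>0 .
\]
In both cases $\psi_\Sigma>0$.
\end{proof}

\subsection{The Hodge defect}
At a vertex above $o$, each sheet specializes to a component of $C_0$ dominating $\PP^1_x$. Call such a component \emph{small} if its multiplicity is at most $a/2$. Let $\Asm$ be the part of $A=\sum U_{ij}(o)$ contributed by sheets on small components. If $a=3$, small components are reduced and $\Asm=0$. Put
\[
\varphi(\beta)=\max\Bigl\{0,\ \frac{\beta(\beta-2(a-1))}{8(a-1)}\Bigr\}.
\]

\begin{prop}\label{P:hodge}
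We have $\hl=\frac{b-1}2A+\int\varphi(\beta)+\varepsilon$ with $\varepsilon\ge0$. If no ruling $y=\mathrm{const}$ has multiplicity greater than $a/2$ in $C_0$, then
\[
\varepsilon\ge\frac{a-2}6A-a\Asm ,
\]
and for $a=3$ also $\varepsilon\ge\frac12A-2\min_{i\ne j}U_{ij}(o)$.
\end{prop}

\begin{proof}
Let $\rho\colon Y\to X^0$ be the projection, let $\A=\rho_*\OO_Y$, and let $\A_0\subset\A$ be the direct image of $\OO_\C$. The first higher direct image of $\OO_\C$ vanishes, and $\A_0/\OO=\OO(-b)\otimes H^0(\PP^1_y,\OO(a-2))^\vee$. Since $\lambda$ is the determinant of the cohomology of the structure sheaf,
\[
\hl=\operatorname{length}R^1\rho_*\OO_Y-\chi(\A/\A_0).
\]

\emph{The first term is at least $\int\varphi(\beta)$.} The minimal resolution of $X$ is obtained from $X^0$ by successive blow-ups $\pi\colon X_2\to X_1$ at smooth points of the special fiber. Let $\A_1,\A_2$ be the integral closures of $\OO_{X_1},\OO_{X_2}$ in the function field of $Y$. They are locally free. As $Y$ has rational singularities, the first term is the sum over all blow-ups of
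\[
\operatorname{length}R^1\pi_*\A_2=-\chi(\A_2/\pi^*\A_1).
\]
Filter $\A_2/\pi^*\A_1$ by the order of the pole along the exceptional curve $E$. After splitting off $\OO$ by the trace, the $j$th graded piece is a subsheaf of $\OO_E(-j)^{a-1}$, of some rank $n_j\le a-1$. With $n=\sum n_j$, we get
\[
-\chi(\A_2/\pi^*\A_1)\ge\sum_{j\ge1}(j-1)n_j\ge\varphi(2n).
\]
Comparing discriminants gives $2n=\beta+\mathfrak d(E^-)-\mathfrak d(E)$. Here $E^-$ is the component containing the center of the blow-up, and $\mathfrak d$ is the order of the discriminant of the normalized cover along a component. Now $\mathfrak d$ vanishes on the components of $X_0$. So the $\ell_e$ blow-ups forming an edge $e$ have average value $2n=\beta$. The claim follows from the convexity of $\varphi$.

\emph{The second term.} Filter $\A/\A_0$ by the order of the pole along $t=0$. The $j$th graded piece $\F_j$ is isomorphic to the image of $\A_0\cap t^j\A$ in $\A_0/t\A_0$, which is a nilpotent ideal. At the generic point of $\PP^1_x$ it is generated by $\overline F/E_j$. Here $\overline F$ is the equation of $C_0$, and $E_j$ is a factor of $\overline F$ that has no factor depending on $x$ alone. Let $E_j$ have degree $r_j$ in $y$ and $k_j$ in $x$.

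The sheaf $\F_j$ has rank $r_j\le a-1$, and it injects into the reduction of $\A_0/\OO$. Under the residue pairing it annihilates the forms divisible by $E_j$. So it lies in the kernel of the surjection
\[
\OO(-b)^{a-1}\to\OO(k_j-b)^{a-1-r_j}
\]
dual to multiplication by $E_j$. This kernel also has rank $r_j$. Hence
\[
-\chi(\F_j)\ge(b-1)r_j+k_j(a-1-r_j).
\]
Over the local ring of a vertex of $\Y$ above $o$, the inclusion $\A_0\subset\A$ is given by the Vandermonde matrix of the $y_i$, in an affine coordinate for which they are integral. The number of its elementary divisors of valuation at least $j$ is $r_j$. Thus $\sum r_j=A/2$, and
\[
\varepsilon\ge\sum_jk_j(a-1-r_j)\ge0 .
\]

Now assume the hypothesis on rulings. If all components are small, then $A=\Asm$ and there is nothing to prove. Otherwise there is a unique component $\Gamma$ of multiplicity $m>a/2$. It has degree $1$ in $y$ and positive degree in $x$. Let $\bar r_j\le k_j$ be its multiplicity in $E_j$. After completion the algebras split according to the points of the reduction. So the $\bar r_j$ are computed in the same way from the Vandermonde matrix of the $m$ sheets on $\Gamma$, and $\sum(r_j-\bar r_j)=\Asm/2$.

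Let $v_k$ be the least valuation of a Vandermonde determinant of $k$ of these $m$ sheets. Every $k\times k$ minor is divisible by such a determinant, so $v_k$ is the sum of the valuations of the first $k$ elementary divisors. Averaging over subsets, as in Fekete's argument for the transfinite diameter, gives $v_k\le\binom k2v_m/\binom m2$. Therefore
\[
\sum_j\binom{\bar r_j}2=\sum_{k<m}v_k\le\frac{m-2}3\,v_m\le\frac{a-2}3\sum_j\bar r_j .
\]
It follows that $\sum\bar r_j(a-1-\bar r_j)\ge\frac{a-2}3\sum\bar r_j$, and so
\[
\varepsilon\ge\frac{a-2}6(A-\Asm)-\frac{a-1}2\Asm\ge\frac{a-2}6A-a\Asm .
\]
If $a=3$, then $r_j=\bar r_j$, and $r_j=2$ for exactly $\min U_{ij}(o)$ values of $j$. Each $j$ with $r_j=1$ contributes at least $1$ to $\varepsilon$. This gives the last assertion.
\end{proof}

\subsection{Multiple conics}
Consider the degeneration
\begin{equation}\label{E:conic}
F=\sum_{j=0}^at^j(y-x)^{a-j}F_j(x,y),
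\end{equation}
where $F_j$ is a general form of degree $b-a+j$ in $x$ and degree $j$ in $y$. Its special fiber is an $a$-fold conic together with $b-a$ distinct rulings.

\begin{prop}\label{P:conic}
The degeneration \eqref{E:conic} has $\hl=a(a-1)(a+3b-5)/6$ and $\hd=s_*\hl$. It is semistable if $b\ne a+1$.
\end{prop}

\begin{proof}
The substitution $y=x+t\eta$ shows that the stable limit is the curve $C'$ given by $\sum_j\eta^{a-j}F_j(x,x)=0$. This is a general curve in its linear system on the Hirzebruch surface $\mathbb F_2$. It is smooth of genus $g$, and its $2b(a-1)$ branch points are distinct and avoid the zeros of $F_0$. We can therefore take $\beta=0$ on all edges. Each piece is then a single sheet, so block averaging gives $u_{ij}=-f_i-f_j$, and $\Psi=0$. Also $U_{ij}(o)=1$, so $A=a(a-1)$.

A basis of $H^0(\omega_\C)$ consists of the forms $(y-x)^j\phi\,dx/F_y$ for $0\le j\le a-2$, where $\phi(x,x)$ runs through a basis of the polynomials of degree at most $a+b-4-2j$. After multiplication by $t^{a-1-j}$, these reduce to independent differentials on $C'$. Hence
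\[
\hl=\sum_{j=0}^{a-2}(a-1-j)(a+b-3-2j),
\]
which is the stated value. Now \eqref{E:master} gives $\hd=s_*\hl$.

The weighted order of $C_0$ at any point is at most $a\min(\alpha_1,\alpha_2)+\alpha_1$, and the last term is absent if $a=b$. So \eqref{E:HM} holds if $b\ne a+1$.
\end{proof}

For $a=b=3$ we get $(\hl,\hd)=(7,60)$, the coefficients of the Petri divisor found in \cite{Fed}.

\section{Birational geometry of $\N$}

\begin{prop}\label{P:contraction}
The natural map $M\dra\N$ is birational, and its inverse $f$ is a contraction.
\end{prop}

\begin{proof}
Let $C\in V$ be smooth, and let $p_1+\dots+p_a$ be a general member of a base point free pencil of degree $a$ on $C$. By Riemann--Roch, every curve in $|(b-2)L_1+(a-2)L_2|$ through $p_2,\dots,p_a$ contains $p_1$. Testing this on unions of rulings shows that the pencil is $|L_1|$, or possibly $|L_2|$ if $a=b$. Once $L_1$ is known, the complete linear series $|\omega_C-(b-2)L_1|=|(a-2)L_2|$ recovers the second projection, because $H^1(Q,(a-2)L_2-C)=0$. So $C$ determines its $G$-orbit, and the map is birational.

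The ring of invariants of $\SL(2)\times\SL(2)$ is factorial. Hence every prime divisor of $M$ is the zero set of an invariant, and so it meets $V^\circ/G$. For $C\in V^\circ$ we have $H^1(Q,T_Q(-C))=0$, and thus $h^0(C,T_Q|_C)=6=\dim G$. So the embeddings of $C$ in $Q$ of the given bidegree form finitely many orbits. The morphism $V^\circ/G\to\N$ is therefore quasi-finite, and it contracts no divisor.
\end{proof}

Define $s_1$ to be the supremum of all $s$ such that $\hd\ge s\hl$ for every semistable degeneration. It is finite, because a general cuspidal curve is semistable and its smoothings have $\hl>0$. Since $\hl\ge0$ always, the inequality holds for all $s\le s_1$.

By \eqref{E:classes}, an invariant $I$ of degree $mg(s-s_0)$ is a rational section of $m(s\lambda-\delta)$ on $\N$. Its order along the arc in $\N$ defined by a degeneration is
\begin{equation}\label{E:order}
v(I(F))+m(\hd-s\hl).
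\end{equation}
This number does not depend on the model. On a semistable model, we can choose $I$ with $v(I(F))=0$. So for rational $s>s_0$ we have the following criterion:
\begin{equation}\label{E:criterion}
\text{if every degeneration has \emph{some} model with $\hd\ge s\hl$, then $s\le s_1$.}
\end{equation}

\begin{prop}\label{P:models}
Assume $s_1>s_0$. Then $\N(s)$ is empty for $s<s_0$, is a point for $s=s_0$, and equals $M$ for $s_0<s\le s_1$. For $s>s_1$, the natural map $M\dra\N(s)$ is not a morphism.
\end{prop}

\begin{proof}
Pulling back to $V^\circ$ embeds $H^0(\N,m(s\lambda-\delta))$ in the space of invariants of degree $mg(s-s_0)$. This settles the case $s<s_0$.

Let $s_0\le s\le s_1$. Computing on a semistable model, we see that \eqref{E:order} is non-negative for every invariant and every degeneration. A general point of any prime divisor of $\N$ is the limit of a degeneration. As $\N$ is normal, every invariant is a regular section. So the section ring is a Veronese subring of the ring of invariants if $s>s_0$, and a polynomial ring in one variable if $s=s_0$.

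Let $s>s_1$, and choose a semistable degeneration with $\hd<s\hl$. By \eqref{E:order}, every section of positive degree vanishes at $C_0$ when viewed as an invariant. Suppose that $M\dra\N(s)$ is regular at $[C_0]$, with image in the chart $\{I\ne0\}$. Then every section vanishes on the components of $\{I=0\}\subset V$ through $C_0$. On the other hand, $s\lambda-\delta$ is a positive combination of $s'\lambda-\delta$, with $s_0<s'\le s_1$, and $s''\lambda-\delta$, with $s''>11$. The second class is ample \cite{CH}. So the sections have no common zero on $V^\circ$, and hence no common divisor on $V$. This is a contradiction.
\end{proof}

\subsection{Proof of Main Theorem}\label{S:proof}
Proposition \ref{P:conic} gives $s_1\le s_*$ for $b\ne a+1$. By Propositions \ref{P:contraction} and \ref{P:models}, it remains to bound $s_1$ from below, to describe $P$, and to treat $(a,b)=(3,4)$. For $0\le\theta\le1$, define $s(\theta)$ by
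\[
c_{s(\theta)}=c(\theta):=\frac{12(2b-a-2)}{3(b-1)+\theta(a-2)} .
\]
Then $0<c(1)\le c(\theta)<8$, and $s(\theta)$ increases strictly from $s(0)=s_0$ to $s(1)=s_*$.

\subsubsection{Curves of type $(d,d)$}
Choose $x$ and $y$ so that the branch divisors of both projections have GIT semistable limits in $\PP^1$. Then at most half of the branch points collide, so $\beta\le d(d-1)$ on every edge of both trees. By Proposition \ref{P:edge}, $\Psi\ge0$ on both trees. The number $D$ is the same for the two projections by \eqref{E:kappa}, while $A$ and $B$ are exchanged. Averaging the two versions of \eqref{E:delta} and using $D\ge0$ gives
\[
\hd-\hk\ \ge\ 3(A+B)+\frac{2D}{d-2}\ \ge\ \frac{3}{2(d-2)}\,\hk .
\]
Since $\hk=12\hl-\hd$, this says $(4d-5)\hd\ge12(2d-1)\hl$. By \eqref{E:criterion}, $s_1=s_*$.

Let $P\subset\N$ be the closure of the set of limits of the degenerations \eqref{E:conic}. These limits are the general degree $d$ sections of a quadric cone. Such a curve has only finitely many embeddings of this kind up to projectivity, since $\OO(1)$ is a $(d-2)$th root of its canonical bundle. The automorphism group of the cone has dimension $7$. Hence $\dim P=(d+1)^2-8=\dim\N-1$. So $f$ is defined at the general point of $P$, and its value there is the special fiber of \eqref{E:conic}, the $d$-fold conic. This proves (1).

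\subsubsection{Curves with $a<b$}
Choose $x$ so that the branch divisor over $\PP^1_x$ has a semistable limit. Then choose $y$ so that $C_0$ is semistable for the second factor $\SL(2)$ alone. We call such a model \emph{adapted}. It has $\beta\le b(a-1)$ on every edge, and no ruling $y=\mathrm{const}$ has multiplicity greater than $a/2$.

Put $\Theta=\Psi+c(1)\varphi(\beta)$. If $\beta\le2(a-1)$, then $\Theta=\Psi\ge0$. If $\beta>2(a-1)$, Proposition \ref{P:edge}(1) gives
\begin{equation}\label{E:Theta}
\Theta\ge(a-2)S+\bigl(\beta-2(a-1)\bigr)\Bigl(a-\Bigl(1-\frac{c(1)}8\Bigr)b\Bigr)\ge(a-2)S+\frac{\beta-2(a-1)}2 .
\end{equation}
For the last step, note that $1-c(1)/8=(5a-4)/(2(a+3b-5))$, so the required inequality is $(a+1)b+(2a-1)(a-5)\ge0$.

By Proposition \ref{P:hodge}, $\varepsilon\ge\theta\bigl(\frac{a-2}6A-a\Asm\bigr)$ for $0\le\theta\le1$. Insert this into \eqref{E:master} with $s=s(\theta)$. The multiples of $A$ cancel by the definition of $c(\theta)$, and we get
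\begin{equation}\label{E:final}
2(a-1)\bigl(\hd-s(\theta)\hl\bigr)\ \ge\ \int\Theta-8a\theta\Asm .
\end{equation}
If $a=3$, then $\Asm=0$ and we take $\theta=1$. This proves (2) for $g\ge8$; the case $g=4$ is part of (1).

In general, Theorem \ref{T:small} below gives $\Asm\le C_ab^{-1/2}\int\Theta$. So the right side of \eqref{E:final} is non-negative for $\theta\le\min\{1,\sqrt b/(8aC_a)\}$. By \eqref{E:criterion}, $s_1>s_0$ for all $a<b$, and $s_1\ge s_*$ for $b\ge(8aC_a)^2$. This proves the general assertions and (3).

\subsubsection{Trigonal curves of genus six}
Let $(a,b)=(3,4)$ and $s=138/17$. Then $c_s=60/17$ and $g(s-s_0)=12/17$. Take an adapted model and put $\tau=\min U_{ij}(o)$, so that $A\ge6\tau$. Since $3-4(1-c_s/8)>0$, we have $\Psi+c_s\varphi(\beta)\ge0$, as in \eqref{E:Theta}. By \eqref{E:master} and Proposition \ref{P:hodge},
\[
4(\hd-s\hl)\ge\frac{60\varepsilon-12A}{17}\ge\frac{18A-120\tau}{17}\ge-\frac{12\tau}{17}.
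\]
We claim that every invariant satisfies $v(I(F))\ge\frac\tau4\deg I$. This makes \eqref{E:order} non-negative, and so gives $s_1\ge138/17$.

We may assume $\tau>0$. Then $C_0$ has a triple component that is not a ruling, so in suitable coordinates $C_0=\{x(y-x)^3=0\}$. Write $F=\sum_j(y-x)^{3-j}G_j(x)$, and let $\tau_1=\min_iv(y_i-x)$ at a vertex above $o$. Then $v(G_j)\ge j\tau_1$. Suppose $\tau_1<\tau$. Then the three functions $(y_i-x)/t^{\tau_1}$ have a common reduction $\psi\in\CC(x)$. Up to sign, $x\psi^3$ is the reduction of $G_3/t^{3\tau_1}$, a polynomial of degree at most $7$. Hence $\psi$ is a polynomial of degree at most $2$, that is, a vector field on $\PP^1$. Applying $\exp(-t^{\tau_1}\psi)$ to $y$ increases $\tau_1$.

We may thus assume $v(G_j)\ge j\tau$. After translating $x$ and $y$ simultaneously, we may also assume $G_0(0)=0$. Then
\[
F^\sharp=t^{-2\tau}F(t^{\tau/2}x,t^{\tau/2}y)
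\]
has integral coefficients. The substitution is an element of $G$ times the scalar $t^{7\tau/4}$. So $v(I(F^\sharp))=v(I(F))-\frac\tau4\deg I$, and the claim follows.

For the reverse inequality, apply this substitution to \eqref{E:conic} with $F_0=x$ and $\tau=1$. The special fiber becomes $(y-x)^2(x(y-x)+c)=0$ with $c\ne0$. The two components meet only at $(\infty,\infty)$, where the weighted order is $3\min(\alpha_1,\alpha_2)$. Elsewhere it is at most $2\min(\alpha_1,\alpha_2)$ or $\alpha_2$. So this curve is semistable by \eqref{E:HM}. The original model has $(\hl,\hd)=(10,81)$. By the invariance of \eqref{E:order}, the new one has $(\hl,\hd)=(17/2,69)$. Hence $s_1\le138/17$, and Main Theorem is proved. \qed

\begin{proof}[Proof of Theorem \ref{T:slope}]
By Proposition \ref{P:models}, the constant invariant is a regular section of a multiple of $s_0\lambda-\delta$ on $\N$. It does not vanish on the image of $V^\circ$. After a finite base change, the family lifts to a complete curve in $\N$ meeting this image. So $s_0\lambda-\delta$ has non-negative degree on it. Equality for pencils is \eqref{E:classes}.
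\end{proof}

\subsection{A theorem on small multiple components}
We now supply the estimate used after \eqref{E:final}. The idea is that a small multiple component makes a cross-ratio of four sheets degenerate at the root, and this forces a contribution from the edges.

\begin{theorem}\label{T:small}
There is a constant $C_a>0$, depending only on $a$, such that every adapted degeneration with $a<b$ satisfies $\Asm\le C_a\,b^{-1/2}\int\Theta$.
\end{theorem}

\begin{proof}
We may assume $a\ge4$. All constants below depend only on $a$. At each vertex of $\Y$, form the array $U^\perp$ and put
\[
\Lambda=\|U^\perp\|,\qquad \Phi_i=\max_{k,l}\bigl(U^\perp_{ik}+U^\perp_{il}-U^\perp_{kl}\bigr),
\]
where $i,k,l$ are distinct. These define vertical real divisors $\Lambda$ on $X$ and $\Phi$ on $Y$. Their slopes satisfy $|\Lambda'|\le\sqrt S$ and $|\Phi_i'|\le3\sqrt S$. We record three facts.

First, $\Asm\le2a^2\Lambda(o)$. Indeed, suppose $U_{ij}(o)>0$ for two sheets on a small component. At least two other sheets $k,l$ have a reduction different from that of $i$ and $j$. So at this vertex $U_{ij}\le U_{ij}+U_{kl}-U_{ik}-U_{jl}$. The right side depends only on $U^\perp$ and is at most $2\Lambda$.

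Second, $\Phi_i\ge\zeta\Lambda$ for a constant $\zeta>0$. The row sums of $U^\perp$ vanish, so the terms in the maximum have average zero. If they all vanish, then $U^\perp$ has the form $(f_k+f_l)$ and is zero. The bound follows by homogeneity and compactness.

Third, for any fixed $j\ne i$,
\begin{equation}\label{E:Phi}
\Phi_i=U^\perp_{ij}+\max_{l\ne i,j}\bigl(U^\perp_{il}-U^\perp_{jl}\bigr).
\end{equation}
Indeed, the Pl\"ucker relation gives $U_{ij}+U_{kl}\ge\min(U_{ik}+U_{jl},\,U_{il}+U_{jk})$, and the same holds for $U^\perp$. So the term $(k,l)$ in the definition of $\Phi_i$ is at most the larger of the terms $(j,k)$ and $(j,l)$.

Where $R_{ij}$ meets the special fiber, no other $R_{kl}$ passes, and $y_i=y_j$ along $R_{ij}$. So $U_{il}=U_{jl}$ on that component for all $l\neq i,j$, and there $\Phi_i=U^\perp_{ij}$ by \eqref{E:Phi}. Intersect \eqref{E:U} with $U^\perp_{ij}$ and sum over $i\ne j$. The $H_i$ drop out because the row sums vanish, and we find
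\[
\int S=\sum_{i\ne j}U^\perp_{ij}\cdot R_{ij}=\Phi\cdot R .
\]
Now $R\sim\omega_{\mathrm{st}}+2L_1+T-W$. The class $\omega_{\mathrm{st}}+2L_1$ is nef, and $\Phi-\zeta\Lambda$ is effective. Put $\mu_i=1-T_i'\in[0,2]$. Then
\[
(\Phi-\zeta\Lambda)\cdot R\ge\int\sum_i\mu_i(\Phi_i'-\zeta\Lambda').
\]
Also $\Lambda\cdot R=2b(a-1)\Lambda(o)+\int\beta\Lambda'$ by \eqref{E:tree}. Combining these relations gives
\begin{equation}\label{E:J}
2\zeta b(a-1)\Lambda(o)\le\int J,\qquad J:=S-\sum_i\mu_i\Phi_i'-\zeta\Bigl(\beta-\sum_i\mu_i\Bigr)\Lambda' .
\end{equation}
By the first fact, it suffices to show that $J\le C\sqrt b\,\Theta$ on each edge, for a constant $C$.

Suppose $\Theta=0$. Then $\beta\le2(a-1)$ and $\Psi=0$, so Proposition \ref{P:edge}(2) applies. If $S=0$, then $J=0$. Otherwise $u^\perp=w^\perp$, and the pieces are discs and annuli with essential nodes. On such pieces $\mu_i$ equals $1-1/n$ and $1$, respectively. So $\mu_i=\sum_jw_{ij}$ and $\sum\mu_i=\beta$. If $i,j$ lie in the same piece, then $w^\perp_{il}=w^\perp_{jl}$ for all other $l$, and \eqref{E:Phi} gives $\Phi_i'=w^\perp_{ij}$. Hence $\sum\mu_i\Phi_i'=\sum w_{ij}w^\perp_{ij}=S$, and again $J=0$.

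Suppose $\Theta>0$. We claim that $S+\beta+1\le C'\Theta$ for a constant $C'$. For $\beta>2(a-1)$ this follows from \eqref{E:Theta}. For $\beta\le2(a-1)$, the difference $\Theta-(a-2)S$ is bounded. Moreover, the $U_{ij}$ are Cartier divisors, so $a!\,u_{ij}$ is an integer. Thus $\Theta=\Psi$ has bounded denominator and is bounded away from zero. This proves the claim. Since $\beta+1\le ab$, we conclude that
\[
J\le S+C''(\beta+1)\sqrt S\le S+C''\sqrt{ab}\,(S+\beta+1)\le C\sqrt b\,\Theta .\qedhere
\]
\end{proof}

\section{Concluding remarks}
Main Theorem identifies the final model and its lower endpoint for every bidegree. For each $a\ge4$, it leaves the exact value of $s_1$ undetermined for finitely many $b>a$. We expect that $s_1=s_*$ whenever $b\ne a+1$, but the constant in Theorem \ref{T:small} is too weak to prove this. The case $(3,4)$ shows that $b=a+1$ is a real exception. There the multiple conic with one ruling is unstable, and $s_1=138/17$ exceeds $s_*=81/10$.

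In genus four, \cite{Fed} also describes the image of $\Delta_2$ and the flip of the hyperelliptic locus. Our argument bounds all exceptional divisors of $f$ at once without listing them, and we do not describe the corresponding loci in higher bidegree.

\end{document}
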